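\documentclass[10pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\def\mr{\mathbb{R}}
\def\hM{\widehat{M}}

\begin{document}
\title{A short proof of the calculus for branched spines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Costantino's theorem that any two branched standard spines of a compact oriented $3$-manifold are related by branched moves through standard spines. The proof repeats one operation, the coning of a shellable ball towards a sink, and assumes no calculus for unbranched spines or triangulations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A standard spine describes a $3$-manifold by finitely many data, and the theorem of Matveev \cite{Ma} and Piergallini \cite{Pi} tells when two such descriptions give the same manifold. A branching, in the sense of Benedetti and Petronio \cite{BP}, orders the vertices of each tetrahedron of the dual triangulation compatibly with the gluings. State sums such as those of Baseilhac and Benedetti \cite{BB} are written in terms of these orders, so one wants a calculus whose moves respect them. This was provided by Costantino \cite{Co}: branched $2\to3$-moves, lune-moves and bubble-moves connect any two branched standard spines of a given manifold.

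We know of two proofs, and both have two stages. Since a $3\to2$-move may be incompatible with the branching, they first invoke Makovetskii's refinement \cite{Mak} of the Matveev--Piergallini theorem, which leads from two spines to a common one by positive moves only. It then remains to connect two branchings of one spine. Costantino does so by sliding bubbles, with an analysis of cases at the edges and at the vertices. Benedetti \cite[\S3.1]{Be} found a much quicker way. He subdivides the tetrahedra and the triangles of the dual triangulation, making each new vertex a sink, and then reverses the old edges one at a time by a separate lemma based on lune-moves.

The proof below has a single stage. A shellable ball can be turned into the cone on its boundary by absorbing one tetrahedron at a time. If the apex is a sink, all the moves involved are branched, the negative ones included. Three rounds of this operation take any suitable subdivision of a triangulation $T$, with any branching, to one and the same branched barycentric subdivision of $T$. The subdivision and the branching are thus forgotten together, and the theorem comes down to the existence of common subdivisions. There is no edge to reverse and no list of branched configurations to inspect. Neither Makovetskii's theorem nor the theorems on moves of Matveev--Piergallini, Pachner and Alexander are used.

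The unbranched ingredients are known. The coning of shellable balls is \cite[Lemma 5.7]{Li}. Kalelkar and Phanse \cite[\S3]{KP} use it to pass from a subdivision to the barycentric one, in order to bound numbers of Pachner moves. Our shellings are the line shellings of Bruggesser and Mani \cite{BM}. On the branched side, the use of sinks comes from \cite{Be}. H\"ohn \cite[Lemma 6.1]{Ho} compares two branchings of a triangulated closed $4$-manifold through a canonical branching of its barycentric subdivision, and then appeals to Pachner's theorem. What we add is the observation that sinks make the whole scheme of \cite{KP} branched, so that it replaces both stages of the earlier proofs.

As in \cite{Co}, a bubble-move punctures the manifold, so the intermediate polyhedra are spines of the manifold with some balls removed. Benedetti \cite{Be} has also shown, by a further argument, that bubble-moves can be avoided when lune-moves are allowed; we do not reprove that refinement.

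\section{Preliminaries}\label{sec:prelim}

Here we translate spines and their moves into the language of triangulations, and recall what a shelling is. We work in the PL category. Let $M$ be a compact, connected, oriented $3$-manifold. The spines of a closed manifold are, up to isotopy, those of the complement of a fixed open ball, so we may assume $\partial M\neq\emptyset$. Let $\hM$ be obtained from $M$ by attaching a cone to each boundary component.

A {\it triangulation} is a PL presentation of $\hM$ as finitely many tetrahedra with faces glued in pairs, having the cone points among its vertices. It need not be a simplicial complex. The $2$-skeleton of the dual cell decomposition is a standard spine of $M$ minus one open ball for each vertex other than the cone points, and every standard spine arises in this way \cite[\S1.1]{Mb}. Spines are taken up to isotopy, and triangulations up to isotopy fixing the cone points.

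A {\it branching} of a spine orients its regions so that the three orientations induced on an edge never all agree. Since $M$ is oriented, orienting a region amounts to orienting the dual edge, and the definition takes the following form.

\begin{defi}[Branching]
A {\it branching} of a triangulation is an orientation of its edges such that the boundary of no triangle is an oriented cycle.
\end{defi}

For example, a total order of the vertices of a simplicial complex gives a branching. The barycentric subdivision $\beta T$ of any triangulation $T$ will always be branched by orienting its edges according to the order
\begin{equation}\label{eq:order}
\text{vertices of }T\ <\ \text{centres of tetrahedra}\ <\ \text{centres of triangles}\ <\ \text{centres of edges}.
\end{equation}
This involves no branching of $T$.

A {\it ball in} $T$ is a triangulated $3$-ball $B$ with embedded simplices, together with a simplicial map $B\to T$ which identifies no interior point with any other point. One may retriangulate $B$ keeping $\partial B$ fixed; by the Alexander trick, the combinatorics determines the result up to isotopy. For $1\le k\le4$, the {\it $k\to(5-k)$-move} replaces a ball made of $k$ facets of a $4$-simplex by the other $5-k$ facets. The $2\to3$-move is dual to the move on spines with the same name.

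The {\it bubble-move}, which we use only in its standard version, glues to the spine a small disc whose boundary crosses an edge twice. Dually, it opens a triangle $abc$ and inserts two tetrahedra $abcw$, glued to each other along the three faces containing the new vertex $w$.

\begin{defi}[Branched moves]
A move between two branched triangulations is {\it branched} if every surviving edge keeps its orientation. We write $T\sim T'$ if $T$ and $T'$ are connected by branched $2\to3$-moves, branched bubble-moves and their inverses.
\end{defi}

\begin{rem}
These are branched moves in the sense of \cite{Co}. For a bubble-move one has to see that the two small regions covered by the new disc keep their orientations. Let $a\to b\to c$. If $w\to b$, then $w\to c$, so $wb$ and $wc$ are oriented like $ab$ and $ac$, and we take the region dual to $wa$ as the new disc. If $b\to w$, we take the one dual to $wc$, symmetrically.
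\end{rem}

\begin{rem}\label{rem:14}
If $T\to T'$ is a branched $1\to4$-move, then $T\sim T'$. Indeed, inserting a vertex $w$ in a tetrahedron $abcd$ is the same as a bubble-move at $abc$ followed by the $2\to3$-move creating $wd$. Every triangle of the intermediate triangulation is a copy of a triangle of $T'$, so the orientations of $T'$ give it a branching.
\end{rem}

\begin{defi}[Shellings]
A triangulated $k$-ball with embedded simplices is {\it shellable} if its $k$-simplices admit an order $t_1,\dots,t_n$, called a {\it shelling}, in which each $t_j$ with $j>1$ meets $t_1\cup\dots\cup t_{j-1}$ in the union of at least one and at most $k$ of its facets.

A {\it subdivision} $L$ of a triangulation $T$ is given by linear simplicial subdivisions of its tetrahedra which match under the gluings. We write $L|\sigma$ for the subdivision induced on a simplex $\sigma$ of $T$, before any identification on $\partial\sigma$. We call $L$ {\it shellable over} $T$ if every $L|\sigma$ is shellable.
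\end{defi}

In a shelling each $t_1\cup\dots\cup t_j$ is a ball, being by induction the union of two balls along a boundary disc. Note also that $T$ is shellable over itself.

Finally, we need two basic facts: the second barycentric subdivision of a triangulation is a simplicial complex, and two simplicial PL triangulations of a compact polyhedron have a common subdivision \cite[Chapter 2]{RS}.

\section{The calculus for branched spines by coning}

We can now prove the main theorem of \cite{Co}. The lune-moves allowed there turn out not to be needed.

\begin{teo}\label{thm:main}
Let $P_1$ and $P_2$ be branched standard spines of a compact oriented $3$-manifold $M$, with or without boundary. Then $P_1$ can be transformed into $P_2$ by branched $2\to3$-moves, branched bubble-moves and their inverses, in such a way that every intermediate spine is standard.
\end{teo}

\begin{proof}
We shall carry both dual triangulations to the barycentric subdivision of a common subdivision. This takes three steps, of which the last concerns convex geometry only.
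\begin{enumerate}
\item Let $B$ be a shellable ball in a branched triangulation $T$. Replace $B$ by the cone $v*\partial B$, and orient all the new edges towards $v$. This operation, which we call {\it coning} $B$, gives a branched triangulation $T'\sim T$.
\item If a subdivision $L$ of a triangulation $T$ is shellable over $T$, then $L\sim\beta T$ for every branching of $L$.
\item If $K$ is a subdivision of a simplicial triangulation $T$, then some subdivision $L$ of $K$ is shellable over both $K$ and $T$.
\end{enumerate}

Grant these statements, and let $T_1$ and $T_2$ be dual to $P_1$ and $P_2$. By (2) with $L=T$, every branched triangulation satisfies $T\sim\beta T$. Using this twice, we may assume that $T_1$ and $T_2$ are simplicial. Let $K$ be a common subdivision. By (3), there is a subdivision $L_i$ of $K$ which is shellable over both $K$ and $T_i$; branch it by ordering its vertices. Three applications of (2) give
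\[
T_i\ \sim\ \beta T_i\ \sim\ L_i\ \sim\ \beta K\qquad(i=1,2),
\]
and so $T_1\sim T_2$.

\medskip
{\bf Step 1.}
Let $t_1,\dots,t_n$ be a shelling of $B$, and let $T^j$ be obtained from $T$ by coning the ball $B_j=t_1\cup\dots\cup t_j$. Each $T^j$ is branched: a triangle containing $v$ has two edges pointing to $v$, and every other triangle belongs to $T$.

We pass from $T$ to $T^1$ by a $1\to4$-move. For $j>1$, the disc $D=t_j\cap B_{j-1}$ consists of $k$ faces of $t_j$, with $1\le k\le3$. To pass from $T^{j-1}$ to $T^j$ we replace $t_j\cup(v*D)$, which consists of $k+1$ facets of the $4$-simplex $v*t_j$, by the remaining facets. This is a $2\to3$, $3\to2$ or $4\to1$-move. No surviving edge changes its orientation, so all these moves are branched. By Remark \ref{rem:14}, $T\sim T^n=T'$.

\medskip
{\bf Step 2.}
Starting from $L$, we cone one ball for each simplex $\sigma$ of $T$ of positive dimension, placing the apex at the centre of $\sigma$. There are three rounds.
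\begin{itemize}
\item For each tetrahedron $\sigma$, cone $L|\sigma$.
\item For each triangle $\sigma$, the tetrahedra which now have a face in $\sigma$ form a ball $(L|\sigma)*S$. Here $S$ consists of two points, the centres of the tetrahedra of $T$ on the two sides of $\sigma$. Cone this ball.
\item For each edge $\sigma$, the tetrahedra which now have an edge in $\sigma$ form a ball $(L|\sigma)*S$. Here $S$ is the polygon through the centres of the tetrahedra and triangles of $T$ met in going once around $\sigma$. Cone this ball.
\end{itemize}
If a simplex of $T$ is incident to $\sigma$ several times, its centre appears in $S$ once for each incidence. Identifications then occur only on the boundaries of the balls. The balls of one round have disjoint interiors, so they can be coned one after the other.

The balls of the first round are shellable by hypothesis. For the others, let $t_1,t_2,\dots$ be a shelling of $L|\sigma$, and let $s_1,s_2,\dots$ be the two points of $S$, or the sides of $S$ in cyclic order. In the lexicographic order, $t_i*s_j$ meets its predecessors in the union of
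\[
\Bigl(t_i\cap\bigcup_{i'<i}t_{i'}\Bigr)*s_j\quad(\text{if }i>1)
\qquad\text{and}\qquad
t_i*\Bigl(s_j\cap\bigcup_{j'<j}s_{j'}\Bigr)\quad(\text{if }j>1),
\]
where $t_i*\emptyset=t_i$. For $(i,j)\neq(1,1)$ this is a nonempty union of facets, at most $2+1$ of them if $\sigma$ is a triangle and at most $1+2$ if $\sigma$ is an edge. So this order is a shelling, and Step 1 applies to every ball.

The three rounds end at the barycentric subdivision of $T$. No edge of $L$ survives, and every edge points to the more recently created of its endpoints. This is the branching \eqref{eq:order}, hence $L\sim\beta T$.

\medskip
{\bf Step 3.}
View $T$ as a subcomplex of an $N$-simplex $\Delta\subset\mr^N$. Choose nonconstant affine functions $h_1,\dots,h_m$ such that every simplex of $K$ is an intersection of some of the half-spaces $\{h_r\ge0\}$. The hyperplanes $\{h_r=0\}$ cut $\Delta$ into convex cells, which are the domains of linearity of the convex function $f=\sum|h_r|$. Every simplex of $K$ is a union of faces of cells.

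Perturb the values of $f$ at the vertices of the cells, slightly and generically, and let $g$ be the largest convex function on $\Delta$ not exceeding the new values. Its domains of linearity form a triangulation of $\Delta$ refining the cells (compare \cite[\S2.3]{DRS}). Indeed, they are simplices by genericity. Moreover, if $N+1$ affinely independent vertices do not lie in one cell, the affine function agreeing with $f$ on them exceeds $f$ at some other vertex, and this strict inequality survives the perturbation. Let $L$ be the restriction of this triangulation to $T$. It is a subdivision of $K$.

Let $\sigma$ be a $k$-simplex of $K$ or of $T$, with $k\ge1$. On the $k$-simplices $t_1,\dots,t_n$ of $L|\sigma$, the function $g$ agrees with distinct affine functions $g_1,\dots,g_n$ on $\sigma$, and $g_i\le g$ by convexity. Pick a generic interior point $p$ of $\sigma$, and number the simplices so that $g_1(p)>\dots>g_n(p)$. Call a facet of $t_j$ {\it visible} if its affine span separates $p$ from $t_j$ in the span of $\sigma$. The facets of $t_j$ are never all visible. If $j>1$ at least one is, because $g_j(p)<g(p)$ and so $p\notin t_j$. To see that we have a shelling, it therefore suffices to show that $t_j\cap(t_1\cup\dots\cup t_{j-1})$ is the union of the visible facets of $t_j$.

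A visible facet cannot lie in $\partial\sigma$, so it is shared with another simplex $t_i$. The function $g_i-g_j$ vanishes on this facet and is negative inside $t_j$. Hence it is positive at $p$, that is, $i<j$. Conversely, let $x\in t_i\cap t_j$ with $i<j$. Then $g_i-g_j$ is zero at $x$, positive at $p$ and nonpositive on $t_j$. So the segment from $x$ to $p$ leaves $t_j$ at once, which means that $x$ lies on a visible facet. This proves (3).

\medskip
It remains to check that the spines are standard. In Step 2 no vertex of $T$ is interior to any of the balls, so the cone points of $\hM$ remain vertices throughout. Every term of the sequence from $T_1$ to $T_2$ is therefore a triangulation in the sense of Section \ref{sec:prelim}, and its dual spine is standard.
\end{proof}

\begin{rem}
The proofs in \cite{Co} and \cite{Be} take Makovetskii's theorem as given, and are devoted to connecting two branchings $b_1$ and $b_2$ of one triangulation $T$. Here that statement reads $(T,b_1)\sim\beta T\sim(T,b_2)$. It is the case $L=T$ of Step 2, where the balls to be coned are just a tetrahedron, the two tetrahedra on a triangle, and the tetrahedra around an edge. General subdivisions and Step 3 serve only to replace the theorems of Matveev--Piergallini and Makovetskii.
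\end{rem}

\begin{thebibliography}{99}

\bibitem{BB}\textsc{S.~Baseilhac, R.~Benedetti}, ``Quantum hyperbolic invariants of $3$-manifolds with $PSL(2,\mathbb{C})$-characters'', Topology 43 (2004), 1373--1423.

\bibitem{Be}\textsc{R.~Benedetti}, ``Ideal triangulations of $3$-manifolds up to decorated transit equivalences'', arXiv:1903.12540 (2019).

\bibitem{BP}\textsc{R.~Benedetti, C.~Petronio}, ``Branched Standard Spines of $3$-manifolds'', Lecture Notes in Math. 1653, Springer, 1997.

\bibitem{BM}\textsc{H.~Bruggesser, P.~Mani}, ``Shellable decompositions of cells and spheres'', Math. Scand. 29 (1971), 197--205.

\bibitem{Co}\textsc{F.~Costantino}, ``A calculus for branched spines of $3$-manifolds'', arXiv:math/0403014 (2004).

\bibitem{DRS}\textsc{J.~A.~De Loera, J.~Rambau, F.~Santos}, ``Triangulations: Structures for Algorithms and Applications'', Springer, 2010.

\bibitem{Ho}\textsc{G.~H\"ohn}, ``Exotic smooth structure detected by a four-dimensional state sum'', arXiv:2612.00066 (2026).

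\bibitem{KP}\textsc{T.~Kalelkar, A.~Phanse}, ``An upper bound on Pachner moves relating geometric triangulations'', arXiv:1902.02163 (2019).

\bibitem{Li}\textsc{W.~B.~R.~Lickorish}, ``Simplicial moves on complexes and manifolds'', Geom. Topol. Monogr. 2 (1999), 299--320.

\bibitem{Mak}\textsc{A.~Yu.~Makovetskii}, ``Transformations of special spines and special polyhedra'', Math. Notes 65 (1999), 295--301.

\bibitem{Ma}\textsc{S.~Matveev}, ``Transformations of special spines and the Zeeman conjecture'', Math. USSR Izvestiya 31 (1988), 423--434.

\bibitem{Mb}\textsc{S.~Matveev}, ``Algorithmic Topology and Classification of $3$-Manifolds'', second edition, Springer, 2007.

\bibitem{Pi}\textsc{R.~Piergallini}, ``Standard moves for standard polyhedra and spines'', Rend. Circ. Mat. Palermo 37 (1988), suppl. 18, 391--414.

\bibitem{RS}\textsc{C.~P.~Rourke, B.~J.~Sanderson}, ``Introduction to Piecewise-Linear Topology'', Springer, 1972.

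\end{thebibliography}
\end{document}
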